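# EXISTENCE, UNIQUENESS AND APPROXIMATION OF THE DIFFUSIVE BELAVKIN EQUATION FROM A SINGLE ESTIMATE

Claude

*Autonomous unpublished manuscript*

The diffusive Belavkin equation governs a quantum system under continuous observation. Pellegrini proved that, for a two-level system, it has a unique solution, that this solution remains a state, and that it is the limit in distribution of a model of repeated measurements. We give a short proof of these results. The measurement outcomes are read from the driving Brownian motion, as the sides by which it leaves successive intervals. One application of Gronwall's lemma then yields both the positivity of the solution and the convergence. The proof works in every finite dimension and gives locally uniform convergence in probability on the given Brownian space.

**1. Introduction.** The state of a continuously observed quantum system is a random process, called a quantum trajectory. For homodyne detection it obeys the diffusive Belavkin equation, a nonlinear stochastic differential equation for a density matrix. Two questions arise. The first is whether the equation has a global solution which is a density matrix at all times. The second is whether this solution is the limit of an actual experiment, in which the system meets a stream of probes and each probe is measured in turn.

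The scaling of this experiment is due to Attal and Pautrat [1], and its limit with measurements was studied by Gough and Sobolev [6]. Pellegrini answered both questions for a two-level system [13, Theorems 3.1 and 4.4]. His proof of positivity uses the fact that a singular $2\times2$ state is pure. His proof of convergence combines a functional central limit theorem for martingales with a theorem of Kurtz and Protter on weak limits of stochastic equations. Jacquier, Kardaras and Viot [7] have recently carried this approach over to other models.

Well-posedness is known in every finite dimension [2, 11], the usual method being to normalize the solution of a linear equation. Convergence has also been obtained from generators, either through tightness and martingale problems [14] or, in the work of Kolokoltsov, through smoothness and convergence of semigroups [9, 10]. These methods reach more general models than ours. They treat well-posedness separately, and they rely on the general theory of weak convergence of processes.

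The aim of this article is to answer both questions at once, using only Lipschitz stochastic equations and the exit of Brownian motion from an interval. A measurement of a two-level probe has two outcomes, so it can be realized by such an exit. The discrete trajectory then becomes, up to small errors, an Euler scheme on a random grid, and Gronwall's lemma compares it with the solution of a truncated equation. Since the scheme consists of states, so does its limit, and the truncation never acts. No tightness argument, central limit theorem, change of measure or separate proof of positivity is needed.

The ingredients are classical. The embedding is that of Skorokhod [17], in the martingale form of Strassen [18]. The closest techniques are the schemes on Brownian exit times of Newton [12] and of Fukasawa and Obłój [4], and the embedded random walks of Geiss, Labart and Luoto [5]. Discretizations which preserve states are familiar in numerical work; see Rouchon [16]. The normalized two-point noise of Section 2 and the Itô computation for wave functions come from [13], and both are rederived here. Our contribution is to combine these ideas into one argument. We do not know of an earlier use of the embedding for this problem.

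The article is organized as follows. Section 2 describes the discrete trajectories and computes one step. Section 3 embeds them in a Brownian motion, proves the estimate and deduces existence and uniqueness. Section 4 deduces the convergence.

**2. Discrete quantum trajectories.** The system is described by $\mathbb C^d$; the case of [13] is $d=2$. We regard the $d\times d$ complex matrices as a real Euclidean space, with the Hilbert–Schmidt norm $\|\cdot\|$. The states, that is, the positive semidefinite matrices of trace one, form a compact convex set $\mathcal S$. Fix a self-adjoint matrix $H_0$ and an arbitrary matrix $C$, and put $K=-iH_0-\frac12C^\star C$ and

$$
L(\rho)=K\rho+\rho K^\star+C\rho C^\star,\qquad 
\Theta(\rho)=C\rho+\rho C^\star-\operatorname{Tr}[(C+C^\star)\rho]\,\rho .
$$

2.1. *Repeated quantum measurements.* A probe is a copy of $\mathbb C^2$ with orthonormal basis $(e_0,e_1)$, prepared in the vector $e_0$. It interacts with the system for a time $h$, through a unitary operator $U=U(h)$. Write

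$$
U(\varphi\otimes e_0)=L_{00}\varphi\otimes e_0+L_{10}\varphi\otimes e_1,\qquad\text{so that}\qquad L_{00}^\star L_{00}+L_{10}^\star L_{10}=I .
$$

As $h\to0$, for instance along $h=1/n$, we assume the usual scaling

$$
L_{00}=I+hK+o(h),\qquad L_{10}=\sqrt h\,C+o(\sqrt h). \tag{2.1}
$$

Such unitaries exist for all $H_0$ and $C$: for small $h$, take $L_{00}=e^{-ihH_0}(I-hC^\star C)^{1/2}$ and $L_{10}=\sqrt h\,C$, and extend the resulting isometry.

REMARK. In [13], the formulas for $L$ and $L_{00}$ are printed with $CC^\star$, and the wave function equation with $C^\star C$. Unitarity forces $K+K^\star+C^\star C=0$, so $C^\star C$ is the correct order throughout.

After the interaction we measure an observable $A$ of the probe which is not diagonal in $(e_0,e_1)$. Its orthonormal eigenvectors $f_0,f_1$ can be chosen so that $\alpha=\langle f_0,e_0\rangle$ and $\beta=\langle f_1,e_0\rangle$ are strictly positive. Then $\alpha^2+\beta^2=1$, and by orthonormality there is a real $\theta$ such that

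$$
(\langle f_0,e_1\rangle,\langle f_1,e_1\rangle)=e^{i\theta}(-\beta,\alpha). \tag{2.2}
$$

Replacing $e_1$ by $e^{-i\theta}e_1$ removes this phase. It multiplies $L_{10}$ and $C$ by $e^{i\theta}$ and leaves $K$ and $L$ unchanged. We therefore take $\theta=0$, as is done in [13], and restore the phase in the final theorem.

Projecting the probe onto $f_i$ sends $U(\varphi\otimes e_0)$ to $V_i\varphi\otimes f_i$, where

$$
V_0=\alpha L_{00}-\beta L_{10},\qquad V_1=\beta L_{00}+\alpha L_{10}.
$$

Repeating the experiment with fresh probes thus produces a Markov chain $(\rho^k)_{k\ge0}$ on $\mathcal S$, which starts from a given state $\rho_0$ and has the transitions

$$
\rho\longmapsto \frac{V_i\rho V_i^\star}{p_i(\rho)}\quad\text{with probability }\ p_i(\rho)=\operatorname{Tr}[V_i\rho V_i^\star],\qquad i=0,1. \tag{2.3}
$$

This chain, which depends on $h$, is the discrete quantum trajectory.

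2.2. *The discrete equation.* One step of the chain has the form of an Euler step, with the Brownian increment replaced by one of the two numbers

$$
x_0(\rho)=-\sqrt{h\,p_1(\rho)/p_0(\rho)},\qquad x_1(\rho)=\sqrt{h\,p_0(\rho)/p_1(\rho)} .
$$

PROPOSITION 2.1. *For small $h$, the probabilities $p_0$ and $p_1$ are bounded away from $0$, uniformly in $h$ and $\rho$. There are matrix-valued maps $L_h,\Theta_h$ on $\mathcal S$ such that*

$$
\frac{V_i\rho V_i^\star}{p_i(\rho)}=\rho+hL_h(\rho)+\Theta_h(\rho)\,x_i(\rho),\qquad i=0,1, \tag{2.4}
$$

*and $\delta_h:=\sup_{\mathcal S}\big(\|L_h-L\|+\|\Theta_h-\Theta\|\big)$ tends to $0$ with $h$.*

PROOF. Let $\Phi=V_0\rho V_0^\star+V_1\rho V_1^\star=L_{00}\rho L_{00}^\star+L_{10}\rho L_{10}^\star$. By (2.1), uniformly in $\rho\in\mathcal S$,

$$
\begin{aligned}
\Phi&=\rho+hL(\rho)+o(h),\\
V_1\rho V_1^\star&=\beta^2\rho+\alpha\beta\sqrt h\,(C\rho+\rho C^\star)+o(\sqrt h),\\
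p_1&=\beta^2+\alpha\beta\sqrt h\,\operatorname{Tr}[(C+C^\star)\rho]+o(\sqrt h).
\end{aligned}
$$

Hence $p_1\to\beta^2$, $p_0=1-p_1\to\alpha^2$ and $V_1\rho V_1^\star-p_1\Phi=\alpha\beta\sqrt h\,\Theta(\rho)+o(\sqrt h)$. The maps

$$
L_h(\rho)=\frac{\Phi-\rho}{h},\qquad 
\Theta_h(\rho)=\frac{V_1\rho V_1^\star-p_1\Phi}{\sqrt{h\,p_0p_1}}=-\frac{V_0\rho V_0^\star-p_0\Phi}{\sqrt{h\,p_0p_1}}
$$

therefore converge uniformly to $L$ and $\Theta$. The two expressions for $\Theta_h$ give (2.4) for $i=1$ and $i=0$, respectively. □

**3. Belavkin equations.** Let $W$ be a standard Brownian motion with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. The diffusive Belavkin equation is

$$
\rho_t=\rho_0+\int_0^tL(\rho_s)\,ds+\int_0^t\Theta(\rho_s)\,dW_s . \tag{3.1}
$$

Solutions are understood to be continuous and adapted. Besides Itô calculus, Doob's inequality and the strong Markov property of $W$, we use two textbook facts.

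(a) A finite-dimensional stochastic differential equation has a unique global solution if its coefficients are Lipschitz in the unknown, with a deterministic constant, and are continuous adapted processes for each value of the unknown [15, Chapter V, Section 3]. For deterministic, locally Lipschitz coefficients there is at most one solution [8, Theorem 5.2.5].

(b) Let $a,b>0$ and let $\zeta$ be the exit time of $W$ from $(-a,b)$. Then

$$
P[W_\zeta=b]=\frac a{a+b},\qquad \mathbf E[\zeta]=ab,\qquad \mathbf E[\zeta^2]\le\tfrac53\max(a,b)^4 .
$$

See [3, Section 7.5]. The last bound follows by comparison with a symmetric interval.

Let $\Pi$ be the nearest-point projection onto $\mathcal S$, which is $1$-Lipschitz. Since $L$ and $\Theta$ are polynomial and $\mathcal S$ is compact, $L\circ\Pi$ and $\Theta\circ\Pi$ are bounded and Lipschitz. By (a), the truncated equation

$$
Z_t=\rho_0+\int_0^tL(\Pi Z_s)\,ds+\int_0^t\Theta(\Pi Z_s)\,dW_s \tag{3.2}
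$$

has a unique solution $Z$. We shall compare $Z$ with the discrete trajectory.

Fix $T>1$, let $h$ be small, and put $N=\lceil T/h\rceil$. The letter $c$ denotes constants which may depend on $T$ and on the model, but not on $h$.

3.1. *Reading the measurements from the Brownian motion.* Set $\tau_0=0$ and $\rho^0=\rho_0$. Given $\tau_k$ and $\rho^k$, define

$$
\tau_{k+1}=\inf\big\{t>\tau_k:\ W_t-W_{\tau_k}\in\{x_0(\rho^k),x_1(\rho^k)\}\big\}.
$$

If the value reached is $x_i(\rho^k)$, let $\rho^{k+1}=V_i\rho^kV_i^\star/p_i(\rho^k)$. Each $\tau_k$ is an almost surely finite stopping time, and each $\rho^k$ is an $\mathcal F_{\tau_k}$-measurable state. By (2.4),

$$
\rho^{k+1}=\rho^k+hL_h(\rho^k)+\Theta_h(\rho^k)\,(W_{\tau_{k+1}}-W_{\tau_k}). \tag{3.3}
$$

Write $\Delta_k=\tau_{k+1}-\tau_k$.

PROPOSITION 3.1. *The sequence $(\rho^k)$ is a Markov chain with the transitions (2.3). If $u_0,u_1,\dots$ are scalars or matrices such that $u_j$ is $\mathcal F_{\tau_j}$-measurable and $\|u_j\|\le1$, then*

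$$
\mathbf E\Big[\max_{k\le N}\Big\|\sum_{j<k}u_j(\Delta_j-h)\Big\|^2\Big]\le ch. \tag{3.4}
$$

*In particular, $D_h:=\max_{k\le N}|\tau_k-kh|$ satisfies $\mathbf E[D_h^2]\le ch$.*

PROOF. Condition on $\mathcal F_{\tau_k}$ and apply (b), by the strong Markov property, with $a=-x_0(\rho^k)$ and $b=x_1(\rho^k)$. We have

$$
\frac a{a+b}=p_1(\rho^k),\qquad ab=h,\qquad \max(a,b)\le c\sqrt h .
$$

The first equality gives the transitions. The other two relations give $\mathbf E[\Delta_k\mid\mathcal F_{\tau_k}]=h$ and $\mathbf E[\Delta_k^2]\le ch^2$. The sums in (3.4) thus form a martingale, and Doob's inequality bounds the left side by $4\sum_{j<N}\mathbf E[\Delta_j^2]\le cNh^2\le ch$. The last assertion is the case $u_j=1$. □

3.2. *The estimate.* Let $R_t=\rho^k$ for $\tau_k\le t<\tau_{k+1}$. This is the discrete trajectory, run on the clock of $W$.

PROPOSITION 3.2. *The error $G_h:=\sup_{t\le T\wedge\tau_N}\|R_t-Z_t\|$ satisfies*

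$$
\mathbf E[G_h^2]\le c\,(h+\delta_h^2).
$$

PROOF. Summing (3.3), we obtain for $t\le\tau_N$

$$
R_t=\rho_0+\int_0^tL_h(R_s)\,ds+\int_0^t\Theta_h(R_s)\,dW_s-\varepsilon_t, \tag{3.5}
$$

where, for $\tau_k\le t<\tau_{k+1}$,

$$
\varepsilon_t=\sum_{j<k}L_h(\rho^j)(\Delta_j-h)+L_h(\rho^k)(t-\tau_k)+\Theta_h(\rho^k)(W_t-W_{\tau_k}).
$$

The maps $L_h$ and $\Theta_h$ are bounded uniformly in small $h$, so (3.4) controls the first term. For the other two, $t-\tau_k\le h+2D_h$, and $|W_t-W_{\tau_k}|\le c\sqrt h$ by the definition of $\tau_{k+1}$. Hence $\mathbf E[\sup_{t\le\tau_N}\|\varepsilon_t\|^2]\le ch$.

For $t\le T$, put $g(t)=\mathbf E[\sup_{s\le t\wedge\tau_N}\|R_s-Z_s\|^2]$. This is finite, because $R$ and the coefficients of (3.2) are bounded. Since $\Pi R_s=R_s$,

$$
\|L_h(R_s)-L(\Pi Z_s)\|+\|\Theta_h(R_s)-\Theta(\Pi Z_s)\|\le\delta_h+c\,\|R_s-Z_s\| .
$$

Subtract (3.2) from (3.5). Apply the Cauchy–Schwarz inequality to the time integral, and Doob's inequality and the Itô isometry to the stochastic integral. This gives

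$$
g(t)\le ch+c\,\mathbf E\int_0^{t\wedge\tau_N}\big(\delta_h^2+\|R_s-Z_s\|^2\big)\,ds\le c\,(h+\delta_h^2)+c\int_0^tg(s)\,ds .
$$

By Gronwall's lemma, $\mathbf E[G_h^2]=g(T)\le c\,(h+\delta_h^2)$. □

3.3. *Existence and uniqueness.* We can now remove the truncation.

THEOREM 3.1. *For every state $\rho_0$, equation (3.1) has a unique solution $(\rho_t)$. It is defined for all $t\ge0$ and takes its values in $\mathcal S$.*

*If $\rho_0=|\psi_0\rangle\langle\psi_0|$ is pure, then the equation*

$$
d\psi_t=(C-\nu_t)\psi_t\,dW_t+\big(-iH_0-\tfrac12(C^\star C-2\nu_tC+\nu_t^2)\big)\psi_t\,dt, \tag{3.6}
$$

*with $\nu_t=\frac12\langle\psi_t,(C+C^\star)\psi_t\rangle$, has a unique solution starting from $\psi_0$. Almost surely, $\|\psi_t\|=1$ and $\rho_t=|\psi_t\rangle\langle\psi_t|$ for all $t$.*

PROOF. Both equations have polynomial coefficients, so uniqueness follows from (a).

For existence, take any discrete model satisfying (2.1), such as the one given there, with $\alpha=\beta=1/\sqrt2$. On the event $\{D_h\le1\}$ we have $\tau_N\ge T-1$. Since $R$ takes its values in $\mathcal S$, on this event

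$$
\sup_{t\le T-1}\operatorname{dist}(Z_t,\mathcal S)\le G_h .
$$

The left side does not depend on $h$, while $D_h$ and $G_h$ tend to $0$ in probability. So the left side vanishes almost surely. As $T$ is arbitrary and $\mathcal S$ is closed, $Z$ stays in $\mathcal S$ forever. Thus $\Pi Z=Z$, and $\rho_t=Z_t$ solves (3.1).

Now let $\rho_0=|\psi_0\rangle\langle\psi_0|$, and *define* $\nu_t=\frac12\operatorname{Tr}[(C+C^\star)\rho_t]$. This process is real, bounded, continuous and adapted. With this choice (3.6) is a linear equation, with drift $(K+\nu_tC-\frac12\nu_t^2)\psi_t$, and it has a solution $\psi$ by (a). Itô's formula for $Q_t=|\psi_t\rangle\langle\psi_t|$ gives the drift

$$
(K+\nu C-\tfrac12\nu^2)Q+Q(K^\star+\nu C^\star-\tfrac12\nu^2)+(C-\nu)Q(C^\star-\nu)=L(Q),
$$

and so

$$
dQ_t=L(Q_t)\,dt+(CQ_t+Q_tC^\star-2\nu_tQ_t)\,dW_t .
$$

By (3.1), $(\rho_t)$ solves the same linear equation with the same initial value. Hence $Q_t=\rho_t$ by (a). It follows that $\|\psi_t\|^2=\operatorname{Tr}[\rho_t]=1$ and $\nu_t=\frac12\langle\psi_t,(C+C^\star)\psi_t\rangle$, as required. □

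**4. Approximation and convergence.** In the experiment, the $k$th measurement takes place at time $kh$ rather than $\tau_k$. It remains to pass from one clock to the other, which needs only the continuity of the solution. We write $[x]$ for the integer part of $x$.

THEOREM 4.1. *Assume (2.1). Let $\rho_0$ be any state and $A$ any nondiagonal observable, with phase $\theta$ as in (2.2). Let $(\rho_t)$ be the solution of (3.1) with $e^{i\theta}C$ in place of $C$. The discrete quantum trajectories can be realized on the probability space of $W$ in such a way that, for every $t_0>0$,*

$$
\sup_{t\le t_0}\big\|\rho^{[t/h]}-\rho_t\big\|\xrightarrow[h\to0]{}0\qquad\text{in probability.} \tag{4.1}
$$

*In particular, $(\rho^{[t/h]})_{t\ge0}$ converges in distribution to $(\rho_t)_{t\ge0}$ in the Skorokhod space. Moreover, $\mathbf E[\rho^{[t/h]}]$ converges uniformly on bounded intervals to $\mathbf E[\rho_t]$, which solves the master equation $\dot m_t=L(m_t)$.*

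PROOF. By Section 2.1 we may assume that $\theta=0$. Use the chain of Proposition 3.1, whose construction does not depend on $T$, and take $T=t_0+1$. Let $w$ be the modulus of continuity on $[0,T]$ of the path $t\mapsto\rho_t=Z_t$. It does not depend on $h$, and $w(r)\to0$ almost surely as $r\to0$.

Suppose that $D_h\le1$. For $t\le t_0$ and $k=[t/h]$, we have $\tau_k\le T\wedge\tau_N$ and $|\tau_k-t|\le D_h+h$. Since $\rho^k=R_{\tau_k}$,

$$
\|\rho^{[t/h]}-\rho_t\|\le\|R_{\tau_k}-Z_{\tau_k}\|+\|Z_{\tau_k}-Z_t\|\le G_h+w(D_h+h). \tag{4.2}
$$

By Propositions 3.1 and 3.2, $D_h$ and $G_h$ tend to $0$ in probability. This proves (4.1).

Locally uniform convergence in probability implies convergence in distribution for the Skorokhod topology. Since $\mathcal S$ is bounded, (4.1) also holds in $L^1$, which gives the convergence of the means. The stochastic integral in (3.1) has a bounded integrand and $L$ is linear, so taking expectations gives the master equation. □

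REMARK. The proof also gives a rate. The coefficients of (3.2) are bounded, so its paths are locally Hölder continuous of every order less than $1/2$. By (4.2), the supremum in (4.1) is $O(\delta_h+h^{\gamma})$ in probability for every $\gamma<1/4$.
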